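\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spc}{sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lin}{span}

\title{Reiteratively hypercyclic operators are limits of chaotic and frequently hypercyclic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Reiterative hypercyclicity, frequent hypercyclicity, chaos, stationary sequences}
\subjclass[2020]{47A16, 37B20, 47A55, 30D15}

\begin{document}

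\begin{abstract}
On every real or complex Banach space, each reiteratively hypercyclic operator is a norm limit of operators that are chaotic, mixing and frequently hypercyclic. Hence the Banach spaces supporting a reiteratively hypercyclic, a frequently hypercyclic or a chaotic operator are the same. This answers a question of Cardeccia and Muro. The main tool is a uniqueness theorem for stationary sequences without moment conditions.
\end{abstract}
\maketitle

\section{Introduction and main results}

Chaos, frequent hypercyclicity and reiterative hypercyclicity are three of the principal strong forms of hypercyclicity. For a single operator they are different. The first two imply the third, but a frequently hypercyclic operator need not be chaotic \cite{BG}, and a reiteratively hypercyclic or even a chaotic operator need not be upper frequently hypercyclic \cite{BMPP,Men}.

Each of these properties also restricts the underlying space. There are separable infinite dimensional Banach spaces with no chaotic operator \cite{BMP} and with no frequently hypercyclic operator \cite{Shk}. De la Rosa, Frerick, Grivaux and Peris \cite{RFGP} asked which spaces support such operators, and constructed them on all separable complex spaces with an unconditional Schauder decomposition. More recently, Cardeccia and Muro \cite{CM} showed that the Argyros--Haydon space has no reiteratively hypercyclic operator, and they raised the following problem.

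\begin{question}[\cite{CM}]\label{Q}
Can a Banach space support a reiteratively hypercyclic operator without supporting a frequently hypercyclic one?
\end{question}

Menet \cite[Question 1]{Men} had asked the same with chaos in place of reiterative hypercyclicity. We show that the answer is no, and that all these existence problems are a single problem.

\begin{theorem}\label{A}
For a real or complex Banach space $X$ the following are equivalent.
\begin{enumerate}
\item $X$ supports a reiteratively hypercyclic operator.
\item $X$ supports an upper frequently hypercyclic operator.
\item $X$ supports a frequently hypercyclic operator.
\item $X$ supports a chaotic operator.
\item $X$ supports an operator that is chaotic, mixing and frequently hypercyclic.
\end{enumerate}
\end{theorem}

This follows from an approximation theorem.

\begin{theorem}\label{B}
Every reiteratively hypercyclic operator on a real or complex Banach space is a norm limit of operators that are chaotic, mixing and frequently hypercyclic.
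\end{theorem}

On complex Hilbert space, Herrero \cite{Her} described the closure of the hypercyclic operators, and M\"uller \cite{Mul} proved that the mixing, the chaotic and the frequently hypercyclic operators have that same closure. The examples above show that this fails in general Banach spaces. There we have no basis and no well bounded projections, and the given operator need not have any eigenvalue. The eigenvectors have to be produced from the return times alone.

We do this by duality. A functional obstructing the construction gives, through the correspondence principle, a stationary sequence. The idea of using recurrence in the bidual comes from \cite{CM,GL}. We then prove that this sequence vanishes. For one-point spectrum this is close to Shkarin's zero counting argument \cite{Shk}. The general case uses multipliers in the spirit of Beurling and Malliavin \cite{BeM}, Cartan's lemma, and the weak type estimate for logarithmic derivatives that underlies Nazarov's proof of Tur\'an's lemma \cite{Naz}.

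Section \ref{s2} deduces both theorems from three preliminary results. Section \ref{s3} proves the uniqueness theorem for stationary sequences. In Section \ref{s4} we use it to prove a closing lemma, and in Section \ref{s5} we pass from eigenvectors to frequent hypercyclicity.

\section{Approximation of reiteratively hypercyclic operators}\label{s2}

Here we prove Theorems \ref{A} and \ref{B}, postponing the proofs of three results to later sections.

An operator $T$ on $X$ is \emph{reiteratively} (\emph{upper frequently}, \emph{frequently}) \emph{hypercyclic} if there is $x\in X$ such that $\{n:T^nx\in U\}$ has positive upper Banach (upper, lower) density for every nonempty open set $U$. It is \emph{chaotic} if it is hypercyclic and has a dense set of periodic vectors. If $X$ is real, then spectra and eigenvectors refer to the complexification, and all the operators we construct commute with conjugation.

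An operator is \emph{upper semi-Fredholm} if it is bounded below on a closed subspace of finite codimension. We call $\lambda$ \emph{stable} for $S$ if $S-\lambda$ either is not upper semi-Fredholm or is Fredholm of positive index. Compact perturbations preserve stability. If $T$ is hypercyclic, then $p(T)$ has dense range for each polynomial $p\ne0$ \cite[Chapter 1]{BM}. Hence every point of $\sigma(T)$ is stable.

The first result is the closing lemma.

\begin{theorem}\label{closing}
Let $T$ be reiteratively hypercyclic and $\eta>0$. There are a compact operator $K$ with $\|K\|<\eta$, distinct points $\gamma_i\in\sigma(T)\cap\T$, and vectors $v_i\ne0$ with dense span such that $(T+K)v_i=\gamma_iv_i$. If $\T\subset\sigma(T)$, the $\gamma_i$ are roots of unity. If $X$ is real, they form non-real conjugate pairs.
\end{theorem}

We call an eigenvector $v_0$ of $S$ \emph{good} if its eigenvalue $\lambda$ is a root of unity and there are vectors $v_k$ and a constant $C$ with
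\[
(S-\lambda)v_k=v_{k-1},\qquad \|v_k\|\le C^k(k!)^2\qquad(k\ge1).
\]

\begin{proposition}\label{chains}
Suppose that $S$ has a sequence of eigenvectors with dense span, whose eigenvalues are distinct stable roots of unity (forming non-real conjugate pairs if $X$ is real). Then there are arbitrarily small compact operators $K$ such that the good eigenvectors of $S+K$ have dense span.
\end{proposition}

\begin{proposition}\label{criterion}
If the good eigenvectors of an operator on a separable Banach space have dense span, then it is chaotic, mixing and frequently hypercyclic.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{B}]
Let $S=T+K$ be given by Theorem \ref{closing}. The $\gamma_i$ are stable for $S$. If $\T\subset\sigma(T)$, the two propositions finish the proof.

Otherwise fix $\zeta\in\T\setminus\sigma(T)$. For small $\eta$ we have $\zeta\notin\sigma(S)$. In the complex case put $a(z)=i(\zeta+z)/(\zeta-z)$ and $\alpha=1$. In the real case enumerate only the $\gamma_i$ in the upper half-plane, and put
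\[
a(z)=\frac{z}{(z-\zeta)(z-\bar\zeta)},\qquad
\alpha(z)=\frac{i(z^2-1)}{(z-\zeta)(z-\bar\zeta)}.
\]
In both cases the $a(\gamma_i)$ are real and distinct, and the $\alpha(\gamma_i)$ are real and nonzero. Consider
\[
\Psi(z)=z\exp\Big(i\alpha(z)\sum_{n\ge1}c_n\prod_{l<n}\big(a(z)-a(\gamma_l)\big)\Big).
\]
We can choose the real numbers $c_n$ successively, as small as we wish, so that each $\Psi(\gamma_n)$ is a root of unity. Then $\Psi$ is as close as we wish to the identity on a fixed neighbourhood of $\sigma(S)$. So $\Psi(S)$ is close to $S$, and $(\Psi(z)-\Psi(\gamma_i))/(z-\gamma_i)$ has no zeros on $\sigma(S)$ for any $i$. It follows that the $\Psi(\gamma_i)$ are distinct and stable for $\Psi(S)$. In the real case $\Psi(\bar z)=\overline{\Psi(z)}$, so $\Psi(S)$ is real. Now apply the two propositions to $\Psi(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The implications $(5)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)$ and $(5)\Rightarrow(4)$ are trivial, and $(4)\Rightarrow(1)$ is \cite[Theorem 1.1]{Men}. Theorem \ref{B} gives $(1)\Rightarrow(5)$.
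\end{proof}

The same implications give the following.

\begin{corollary}
On every Banach space, the sets of reiteratively hypercyclic, upper frequently hypercyclic, frequently hypercyclic and chaotic operators have the same norm closure.
\end{corollary}

\section{Stationary sequences with prescribed spectrum}\label{s3}

\subsection{Preliminaries}
Distances on $\T$ are measured by arc length, and $\Sigma$ is the shift $(\Sigma a)_t=a_{t+1}$. Let $\mathcal E$ be the algebra of sequences $(a_t)_{t\in\Z}$ with $\log^+|a_t|=o(|t|)$. For $a\in\mathcal E$ put
\[
\hat a(z)=\sum_{t\ge0}a_tz^{-t-1}\quad(|z|>1),\qquad
\hat a(z)=-\sum_{t<0}a_tz^{-t-1}\quad(|z|<1).
\]
The \emph{spectrum} $\spc(a)$ is the set of points of $\T$ near which $\hat a$ has no holomorphic extension. By Cauchy's formula, $\spc(a)$ lies in a closed set $\Omega\subset\T$ if and only if every plane neighbourhood of $\Omega$ carries a measure $\mu$ with $a_t=\int z^t\,d\mu$ for all $t$. The following classical facts come from this, from the Borel transform and from Carlson's theorem \cite{Boas}.

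\begin{itemize}
\item[(S1)] $\spc(ab)\subset\spc(a)\spc(b)$, and $\spc(\bar a)$ is the conjugate of $\spc(a)$. Convolution with an exponentially decaying sequence does not enlarge the spectrum.
\item[(S2)] Only $0$ has empty spectrum. A finite partition of $\spc(a)$ into closed sets splits $a$ uniquely into \emph{pieces} with these spectra. The splitting commutes with $\Sigma$.
\item[(S3)] If $a\in\ell^1$ and $\nu\in\T\setminus\spc(a)$, then $\sum a_t\nu^{-t}=0$.
\item[(S4)] For $\sigma<1$, the spectrum of $a\in\mathcal E$ lies within $\sigma$ of the point $1$ if and only if $a$ extends to an entire function of exponential type at most $\sigma$. This extension is unique.
\item[(S5)] If $\psi$ is entire and $|\psi(z)|\le Ae^{\sigma|z|}$, then $\psi(z)=\int e^{-i\zeta z}d\mu(\zeta)$ for a measure $\mu$ on $\{|\zeta|=2\sigma\}$ with $\|\mu\|\le2A$.
\end{itemize}

For a closed set $\Omega\subset\T$ and each power $n$ of $4$, fix a $1/n$-dense subset $\Omega_n\subset\Omega$ with at most $7n$ points. The main result of this section is the following.

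\begin{theorem}\label{unique}
Let $(f_t,G_t)_{t\in\Z}$ be stationary and ergodic, with $|f_t|\le G_t<\infty$ and $G_{t+1}\le cG_t$ for a constant $c\ge1$. Suppose that almost surely $\spc(f)\subset\Omega$. Suppose also that for every power $n\ge n_0$ of $4$ and every $\lambda\in\Omega_n$ there are sequences $g^{(k)}$ such that $g^{(0)}=f$ and
\[
(\Sigma-\lambda)g^{(k)}=g^{(k-1)},\qquad
|g^{(k)}_t|\le n^{3+9k/10}G_t\qquad(1\le k\le\sqrt n).
\]
Then $f=0$ almost surely.
\end{theorem}

To see that $f\in\mathcal E$, choose $M$ with $\Pp(G_0\le M)>0$. The times at which $G_t\le M$ are the left endpoints of a partition of $\Z$ into intervals, which we call \emph{blocks}. Let $\ell_I$ be the length of a block $I$, and let $I(t)$ be the block containing $t$. The ergodic theorem gives $\ell_{I(t)}=o(|t|)$, and $G_t\le Mc^{\ell_{I(t)}}$.

\subsection{Multipliers}
The first lemma is a stationary multiplier theorem. Its proof uses an extremal subharmonic function, as does Koosis's approach to the Beurling--Malliavin theorem \cite{Koo}.

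\begin{lemma}\label{mult}
For each $0<\delta<1$ there is $B$ with the following property. Let $0<s\le1$, and let $(Y_t)$ be real and stationary with $|Y_{t+1}-Y_t|\le s$. Then, with probability at least $1-\delta$, there is an entire function $E$ with $E(0)=1$ and
\[
|E(t+z)|\le B(1+s|t|)^{-20}e^{Y_0-Y_t+Bs|z|}\qquad(t\in\Z,\ z\in\C).
\]
\end{lemma}

\begin{proof}
First let $Y$ be a periodic $s$-Lipschitz function on $\mathbb R$, and put $\eta=s/\sqrt\delta$. Let $U(x+iy)$ be the largest subharmonic minorant of $\eta|y|-Y(x)$. It is harmonic off the contact set, and $U\ge\eta|y|-\max Y$. Comparison with translates shows that $U$ is periodic, $s$-Lipschitz in $x$ and $\eta$-Lipschitz in $y$. It is also even in $y$. So on $y>0$ the function $v=\eta y-U\ge Y$ is bounded, superharmonic and nondecreasing in $y$.

Put $v_h(x,y)=v(x,y-h)$. For $y>h$, monotonicity gives $v_h=v=Y$ on the support of $\Delta v$. Let $\chi(y)\ge0$ be a test function on $(0,\infty)$, and integrate over one period in $x$. For small $h>0$,
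\[
0=\int\nabla v\cdot\nabla\big(\chi(v-v_h)\big)
\ge\frac12\int\chi\big(|\nabla v|^2-|\nabla v_h|^2\big)+\int\chi'v_y(v-v_h).
\]
Dividing by $h$ and letting $h\to0$ gives $\int\chi'(v_y^2-v_x^2)\le0$. So the mean in $x$ of $v_y^2-v_x^2$ is nondecreasing in $y$. Since $v_y^2\le2\eta v_y$ is integrable in $y$, this mean is nonpositive. Thus the mean of $v_y^2$ is at most $s^2$ for almost every $y$. At a real point outside the contact set, $v_y\to\eta$ as $y\to0$. By Fatou's lemma, such points fill at most a proportion $\delta$ of a period.

If $[t,t+1]$ contains a contact point, then $U(t)\ge-Y(t)-2$. By \cite[Theorem 4.4.3]{Hor} and the mean value inequality, for every $2$-Lipschitz subharmonic $\varphi$ with $\varphi(0)=0$ there is an entire $E_0$ with $E_0(0)=1$ and $|E_0(z)|\le C(1+|z|)^3e^{\varphi(z)}$, where $C$ is absolute. Take $\varphi(z)=U(t+z/\eta)-U(t)$ and $E(z)=E_0(\eta z)(\sin(sz)/sz)^{23}$. Then
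\begin{equation}\label{loc}
|E(x+iy)|\le B'(1+s|x|)^{-20}e^{Y(t)-Y(t+x)+B's|y|},\qquad B'=B'(\delta).
\end{equation}

Now interpolate the stationary sequence linearly, and apply this to the even $2N$-periodic extension of its restriction to $[0,N]$. Letting $N\to\infty$ and using stationarity, we see that for each $R$, with probability at least $1-\delta$, there is a holomorphic $E$ on $\{|z|<R\}$ with $E(0)=1$ satisfying \eqref{loc} for $t=0$. Montel's theorem lets $R\to\infty$, and \eqref{loc} implies the stated bound.
\end{proof}

The \emph{intensity} of a random multiset in $\C$, stationary under integer translations, is the expected number of its points with real part in $[0,1)$.

\begin{lemma}\label{divide}
Let $0<s\le1$ and let $Z$ have intensity $\iota$. With probability at least $1-2\pi\iota/s$ there is an entire $F$ vanishing on $Z$, with multiplicities, such that $F(0)=1$ and $|F(z)|\le2e^{s|\operatorname{Im}z|}$.
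\end{lemma}

\begin{proof}
In the Paley--Wiener space of type $s$, the reproducing kernels $(k_t)_{t\in\Z}$ form a Parseval frame, and $\|k_t\|^2=s/\pi$. Let $Q$ be the orthogonal projection whose kernel consists of the functions vanishing on $Z$. Define $Q_{t,R}$ in the same way, using only the points within $R$ of $t$. Taking a trace, we see that $\sum_{0\le t<N}\|Q_{t,R}k_t\|^2$ is at most the number of points of $Z$ with real part in $[-R,N+R]$. Take expectations, and let $N\to\infty$ and then $R\to\infty$. This gives $\Ee\|Qk_0\|^2\le\iota$. When $\|Qk_0\|^2\le s/2\pi$, take $F=(k_0-Qk_0)/\|k_0-Qk_0\|^2$.
\end{proof}

\begin{lemma}\label{slow}
Let $(D_t)$ be positive, stationary and ergodic, with $D,1/D\in\mathcal E$ and spectrum within $\sigma\in(0,1)$ of $1$. Then the zeros of its entire extension have intensity at most $C\sigma$, and
\[
\Pp\big(|\log(D_q/D_0)|>y\big)\le C\sigma q/y\qquad(q\in\mathbb N,\ 0<y\le1),
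\]
where $C$ is absolute.
\end{lemma}

\begin{proof}
The first assertion follows from Jensen's formula and the ergodic theorem. For the second, let $P$ be the Taylor polynomial of $D$ of degree $d=\lceil10\sigma R\rceil$. On $[0,R]$ the remainder is $O(e^{-\sigma R})$. So $P/D\to1$ uniformly on the integers of $[0,R]$ as $R\to\infty$.

The Boole--Loomis inequality (see \cite{Naz}) says that $\{x\in\mathbb R:|P'/P|>u\}$ has measure at most $Cd/u$. This set, including the real zeros of $P$, has at most $Cd$ components. For $u=y/2q$ it therefore meets at most $C'dq/y$ of the intervals $[t,t+q]$, $t\in\Z$. The ergodic theorem finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{unique}}
For a block $I$ put $U_I=\max_{t\in I}\log^+|f_t|$. We first note that
\begin{equation}\label{block}
\Big|\sum_{t\in I}f_t\nu^{-t}\Big|\le C\ell_I^8\qquad(\nu\in\Omega).
\end{equation}
Indeed, take $\lambda\in\Omega_n$ within $1/n$ of $\nu$, and put $m=\sqrt n$ and $g=\sum_{k=1}^m(\nu-\lambda)^{k-1}g^{(k)}$. Then $|g_t|\le Cn^4G_t$ and $|g_{t+1}-\nu g_t-f_t|\le n^{3-m/10}G_t$. Choose $m$ comparable to a large constant times $\ell_I$, and telescope over $I$.

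From now on $s=2^{-j}$. Fix $r\ge1$. For $\lambda\in\T$, let $n(\lambda)\le\infty$ be the least number of disjoint open arcs $J_k$, with endpoints outside $\Omega$, that cover the points of $\Omega$ within $rs$ of $\lambda$ and satisfy $\sum|J_k|^{1/2}\le s^3$. The next lemma says that a high block can carry a frequency only where $\Omega$ is thin.

\begin{lemma}\label{thin}
There is $C_1\ge1$ such that the following holds for large $j$. Let $I$ be a block, let $|f|$ attain its maximum over $I$ at $t_I$, and let $\nu$ be within $s$ of $\lambda$. Put
\[
P_I(\zeta)=e^{-U_I}\sum_{t\in I}f_t\nu^{-t}e^{-i\zeta(t-t_I)},\qquad N=C_1(s\ell_I+j).
\]
If $U_I\ge8jN$ and $\max_{|\zeta|\le rs}|P_I|\ge s^2$, then $n(\lambda)\le N$.
\end{lemma}

\begin{proof}
We have $|P_I(\zeta)|\le\ell_Ie^{\ell_I|\zeta|}$ and $\log\ell_I\le s\ell_I+j$. For suitable $C_1$, Jensen's formula shows that $P_I$ has $p\le N$ zeros $\zeta_i$ in $|\zeta|<5rs$. Dividing by their Blaschke product and using Harnack's inequality, we get $|P_I(\zeta)|\ge e^{-N}\prod|\zeta-\zeta_i|$ for $|\zeta|\le3rs$. If such a $\zeta$ is real and $\nu e^{i\zeta}\in\Omega$, then \eqref{block} gives
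\[
\prod|\zeta-\zeta_i|\le e^{2N-U_I}<s^{8p}.
\]
By Cartan's lemma (see \cite{Lub}), the set where a monic polynomial of degree $p$ has modulus below $h^p$ is covered by at most $p$ discs whose diameters satisfy $\sum d_i^{1/2}\le2e\sqrt h$. Take $h=s^8$ and enlarge the discs slightly. The components of their union with real $\zeta$ give arcs, and we keep those that come within $rs$ of $\lambda$.
\end{proof}

Define the stationary $s$-Lipschitz sequence
\[
Y^s_t=\max_{a\in\Z}\big(\log^+|f_a|-s|t-a|\big)\ge0,
\]
and let $R_j$ be the largest $|a|$ at which the maximum is attained for $t=0$.

\begin{proposition}\label{near}
$\frac1J\sum_{j\le J}\Pp(R_j>2^{9j/8})\to0$ as $J\to\infty$.
\end{proposition}

\begin{proof}
Fix $\delta$, take $B$ from Lemma \ref{mult}, and put $B_1=B+25$ and $r=2B_1$. Constants may depend on $\delta$ but not on $j$, which is large. Write $Y=Y^s$ and $q=1/s$. Fix an $s$-dense set $\mathcal N\subset\T$ with at most $7/s$ points.

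\textbf{Step 1: determinants.} Let $\lambda\in\mathcal N$ have $n(\lambda)<\infty$. Let $f^1,\dots,f^n$, $n\le n(\lambda)$, be the nonzero pieces of $f$ for the corresponding arcs, ordered by increasing length of the arc. By ergodicity the list of these arcs is not random. With $\sigma_k=|J_1|+\dots+|J_k|$ we have
\[
\sum_k\sigma_k\le\Big(\sum_k|J_k|^{1/2}\Big)^2\le s^6.
\]
Work in the Hilbert space $H$ of sequences with $\|a\|^2=\sum|a_u|^2e^{-4s|u|}$, where $\|\Sigma^{\pm1}\|\le e^{2s}$. Let $D^k_t>0$ be the Gram determinant of $\Sigma^tf^1,\dots,\Sigma^tf^k$, with $D^0=1$. Let $H_t$ be the span of $\Sigma^tf^1,\dots,\Sigma^tf^n$, and let $\Pi_t$ be the orthogonal projection onto it.

The stationary sequence $\log D^k$ has bounded increments, so it is $o(|t|)$. Expanding the determinant and using (S1), we see that $\spc(D^k)$ lies within $\sigma_k$ of $1$. For $a\in\Z$ put
\[
\Delta_t=D^n_t\,\big(f_{t+a}-(\Pi_t\Sigma^tf)_a\big).
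\]
This is the determinant obtained by applying the functionals $\langle\cdot,\Sigma^tf^k\rangle$ and the $a$-th coordinate to the vectors $\Sigma^tf^1,\dots,\Sigma^tf^n,\Sigma^tf$. It does not change if $f$ is replaced by $f-\sum f^k$. Hence
\begin{equation}\label{gap}
\dist(\lambda,\spc(\Delta))\ge(r-1)s.
\end{equation}

In the Gram--Schmidt bases, $\Sigma^q:H_t\to H_{t+q}$ is triangular. The moduli of its diagonal entries are $d^k_{t+q}/d^k_t\in[e^{-2},e^2]$, where $d^k=(D^k/D^{k-1})^{1/2}$. Let $W_t$ be the sum, over all these $\lambda$, of $\max_k|\log(d^k_{t+q}/d^k_t)|$. Lemma \ref{slow} with $y=s^2$ gives
\[
\Ee W_0\le(7/s)(s^2+Cs^6q/s^2)\le Cs.
\]

\textbf{Step 2: a likely event.} Consider the following conditions.
\begin{itemize}
\item[(a)] The function $E$ of Lemma \ref{mult} exists for $Y$.
\item[(b)] The function $F$ of Lemma \ref{divide} exists for the zeros of all the functions $D^n$ of Step 1 together.
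\item[(c)] $\sum_{|t|\le2R}W_t\le5R\sqrt s$ for all $R\ge1$.
\item[(d)] For all $R\ge1/s$, the blocks meeting $[-2R,2R]$ have length at most $R/(40C_1)$.
\item[(e)] Every block with $0<\dist(0,I)\le4U_I/s$ has $U_I>16C_1js\ell_I$.
\end{itemize}
Condition (a) fails with probability at most $\delta$. The probabilities that (b), (c), (d) fail tend to $0$, by Lemmas \ref{divide} and \ref{slow}, the maximal ergodic inequality, and $\ell_{I(t)}=o(|t|)$, respectively.

Put $\theta=U_{I(0)}/\ell_{I(0)}$. By stationarity, the expected number of blocks violating (e) is at most $8\,\Ee\big[2^j\theta\,\mathbf 1_{\{2^j\theta\le16C_1j\}}\big]$. The sum over $j\le J$ of the quantity in brackets is at most $32C_1J$, and for each fixed $\theta$ it is bounded in $J$. By dominated convergence these expectations tend to $0$ in Ces\`aro mean.

Since $\delta$ is arbitrary, it suffices to show that (a)--(e) imply $R_j\le s^{-9/8}$. Suppose instead that a maximizer $a$ has $R=|a|>s^{-9/8}$. Put $L=sR>s^{-1/8}$, so that $|f_a|=e^{Y_0+L}$. Define
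\[
\omega(z)=\Big(\frac{\sin(ez/R)}{ez/R}\Big)^{\lceil2L\rceil},\qquad\kappa=EF\omega.
\]
Then $|\omega(z)|\le e^{9s|\operatorname{Im}z|}$, and $|\omega(t)|\le e^{-2L}$ for $|t|\ge R$. As $|f_{a+t}|\le e^{Y_t+L}$,
\begin{equation}\label{peak}
|\kappa(t+z)f_{a+t}|\le C|f_a|(1+s|t|)^{-20}e^{B_1s|z|}\qquad(t\in\Z,\ z\in\C).
\end{equation}
The function $A(\nu)=\sum_t\kappa(t)f_{a+t}\nu^{-t}$ has mean $f_a$ over $\T$. We reach a contradiction by proving that $|A(\nu)|=o(|f_a|)$, uniformly in $\nu$, as $j\to\infty$. Take $\lambda\in\mathcal N$ within $s$ of $\nu$.

\textbf{Step 3: the case $n(\lambda)\le L/20$.} The quotient $F/D^n$ is entire, and it has type at most $12s$ by comparison of Nevanlinna characteristics. Its restriction to $\Z$ lies in $\mathcal E$. By (S1), (S4) and \eqref{gap}, the spectrum of $E\omega(F/D^n)\Delta$ misses $\nu$. So (S3) gives
\begin{equation}\label{transfer}
A(\nu)=\sum_t\kappa(t)(\Pi_t\Sigma^tf)_a\,\nu^{-t}.
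\end{equation}
The series converges absolutely, because
\[
|(\Pi_t\Sigma^tf)_a|\le Cs^{-1/2}e^{Y_t}\|\Sigma^a|_{H_t}\|,\qquad\|\Sigma^a\|\le e^{2L}.
\]

Let $|t|\le R$. By (c), on some residue class modulo $q$ the sum of $W_u$ over $|u|\le2R$ is at most $5L\sqrt s$. Factor $\Sigma^a|_{H_t}$ into two shifts of length less than $q$ and at most $L$ maps $\Sigma^{\pm q}$ along this class. Each of the latter is the sum of a diagonal matrix of norm at most $e^{W_u}$ and a strictly triangular matrix of norm at most $15$. A product containing $n$ strictly triangular factors vanishes. Therefore
\[
\|\Sigma^a|_{H_t}\|\le e^{4+5L\sqrt s}\sum_{i<n}\binom{\lfloor L\rfloor}{i}15^i
\le e^{4+5L\sqrt s}\,150^{n}(1.1)^L\le e^{L/2}.
\]
For $|t|>R$ the factor $\omega$ cancels $e^{2L}$. So \eqref{transfer} gives $|A(\nu)|\le Cs^{-3/2}e^{-L/2}|f_a|$.

\textbf{Step 4: the case $n(\lambda)>L/20$.} Split the sum $A(\nu)$ according to the block containing $a+t$. By \eqref{peak}, the blocks at distance more than $s^{-11/10}$ from $a$ contribute at most $Cs^{9/10}|f_a|$.

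On the remaining blocks $s|t|\le L/4$ by (d), so $|\kappa(t)|\le C(1+s|t|)^{-20}e^{L/4}$. Those with $U_I<L/2$ thus contribute at most $Cs^{-1}e^{3L/4}\le Cs^{-1}e^{-L/4}|f_a|$.

Let $I$ be one of the others. Then $0<\dist(0,I)\le2R\le4U_I/s$. By (e) and $U_I\ge L/2$ we have $U_I\ge8jN$, and by (d) we have $N\le L/20$. Lemma \ref{thin} shows that $|P_I|<s^2$ on $|\zeta|\le rs$. Apply (S5) to $z\mapsto\kappa(t_I-a+z)e^{U_I}$, using \eqref{peak}. It follows that $I$ contributes at most $Cs^2|f_a|(1+s|t_I-a|)^{-20}$. These contributions add up to at most $Cs|f_a|$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{unique}]
By Proposition \ref{near}, with probability tending to $1$, at most $J/10$ indices $j\le2J$ have $R_j>2^{9j/8}$. Since $R_j$ is nondecreasing in $j$, we then have, for all $j\le J$,
\[
Y_0^{2^{-j}}-Y_0^{2^{1-j}}\le2^{-j}R_j\le4\cdot2^{j/8+9J/80}.
\]
Summing over $j$, we obtain
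\begin{equation}\label{tame}
\Pp(Y^s_0>s^{-1/3})\to0\qquad(s=2^{-J}\to0).
\end{equation}

Fix $\delta$ and $B$ as in Lemma \ref{mult}, and put $b=12(B+1)$. Let $n$ be a large power of $4$, $s=1/n$ and $m=\sqrt n$. Let $Y$ now be the least $s$-Lipschitz majorant of $t\mapsto U_{I(t)}+bs\ell_{I(t)}$. Then
\[
Y_0\le Y_0^{s/2}+s\sup_t\big((b+1)\ell_{I(t)}-|t|/2\big).
\]
By \eqref{tame}, with probability at least $1-2\delta$ we have $Y_0\le2n^{1/3}$ and the multiplier $E$ for $Y$ exists.

For $\lambda\in\Omega_n$ put $N_t=\sum_{k=1}^m(bs)^k|g^{(k)}_t|$. Then $N_{t+1}\le(1+bs)N_t+bs|f_t|$, and $N_t\le Mn^4$ at the left endpoint of a block. Hence
\[
|g^{(m)}_t|\le Cn^4(bs)^{-m}e^{Y_t}.
\]

Let $A(\nu)=\sum E(t)f_t\nu^{-t}$. By (S1), (S3) and (S4), $A(\nu)=0$ unless $\nu=\lambda e^{i\vartheta}$ with $\lambda\in\Omega_n$ and $|\vartheta|\le(B+2)s$. In that case put $\psi(z)=E(z)e^{-i\vartheta z}$. By (S5), the $m$-th backward difference of $\psi$ at $t$ has modulus at most $C(bs/2)^m(1+s|t|)^{-20}e^{Y_0-Y_t}$. Since $f=(\Sigma-\lambda)^mg^{(m)}$, summation by parts gives
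\[
|A(\nu)|\le Cn^52^{-\sqrt n}e^{2n^{1/3}}.
\]
The mean of $A$ is $f_0$. Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\section{A closing lemma}\label{s4}

In this section $T$ is reiteratively hypercyclic and $\Lambda=\sigma(T)\cap\T$. Let $\Lambda_e$ be the closed set of $\lambda\in\T$ for which $T-\lambda$ is not upper semi-Fredholm, and let $\Omega$ be its set of accumulation points. For $\lambda\in\Lambda_+=\Lambda\setminus\Lambda_e$, the operator $T-\lambda$ is surjective with nonzero finite dimensional kernel. So $\Lambda_+$ is open in $\T$.

\subsection{Approximate Jordan chains}
We use indices $b$, arranged in finite \emph{groups} $A$. Each index has a point $\lambda_b\in\Lambda_e$, and each group has a weight $\beta_A$.
\begin{itemize}
\item Each isolated point of $\Lambda_e$ gives a group with one index and weight $0$.
\item Each power $n$ of $4$ gives a group of weight $n^{-9/10}$. Its indices are $b=(n,\lambda,k)$, with $\lambda_b=\lambda\in\Omega_n$ and $1\le k\le\sqrt n$. For $k<\sqrt n$ the successor of $b$ is $b^+=(n,\lambda,k+1)$.
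\end{itemize}
Given vectors $w_b$, put $\rho_b=(T-\lambda_b)w_b-\beta_Aw_{b^+}$. Terms involving a missing successor are always read as $0$.

\begin{proposition}\label{design}
Let $x$ be a vector, $\eps>0$, and $\Phi\subset\T$ finite. There are finitely many groups, not including the one-index groups of points of $\Phi$, with vectors $w_b$ and numbers $c_b\ge0$, and a finite sum $v$ of eigenvectors of $T$ for roots of unity in $\Lambda_+\setminus\Phi$, such that
\[
\Big\|x-v-\sum c_bw_b\Big\|\le\eps,\quad\sum c_b\le\eps,\quad
\sum_A\sqrt{|A|}\Big(\beta_A+\sum_{b\in A}\|\rho_b\|\Big)\le\eps.
\]
\end{proposition}

\begin{proof}
Fix $c_b>0$ for the one-index groups, with sum at most $\eps/2$. Put $c_{(n,\lambda,1)}=n^{-2}$ and $c_b=0$ otherwise. Allow only $n\ge n_0$, where $\sum_{n\ge n_0}(7/n+3n^{-3/20})\le\eps/2$, the sum running over powers of $4$. The vectors $v+\sum c_bw_b$ with $\sum_A\sqrt{|A|}\sum_{b\in A}\|\rho_b\|\le\eps/2$ form an absolutely convex set. We must show that it is dense.

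If it is not, some functional $x^*\ne0$ is bounded on it. By the Hahn--Banach theorem:
\begin{itemize}
\item[(i)] $x^*$ vanishes on $\ker(T-\lambda)$ for the roots of unity $\lambda\in\Lambda_+\setminus\Phi$;
\item[(ii)] $x^*$ is in the range of $T^*-\lambda$ for the isolated points $\lambda\notin\Phi$ of $\Lambda_e$;
\item[(iii)] for $n\ge n_0$ and $\lambda\in\Omega_n$ there are functionals $y_k$, $k\le\sqrt n$, with $y_0=x^*$, $(T^*-\lambda)y_k=y_{k-1}$ and $\|y_k\|\le Cn^{3+9k/10}$.
\end{itemize}
For (iii), use the inequality $|x^*(w_{(n,\lambda,1)})|\le Cn^3\sum_k\|\rho_{(n,\lambda,k)}\|$. Replacing $x^*$ by $\prod_{\lambda\in\Phi}(T^*-\lambda)x^*\ne0$, we may assume that (i)--(iii) hold with $\Phi=\emptyset$.

Near a point of $\T\setminus\Lambda_e$, the operator $z-T$ has a holomorphic right inverse $R(z)$. By (i) and the identity theorem, $x^*$ annihilates the range of $\mathrm{Id}-R(z)(z-T)$. Thus locally $x^*=(z-T^*)y(z)$ with $y$ holomorphic. Let $Z$ be a separable $T^*$-invariant subspace containing all the functionals mentioned, including preimages in (ii).

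Some orbit $(T^tu)$ visits, with positive upper Banach density, a ball on which $|x^*|\ge1$. Regard $(T^tu,\|T^tu\|)$ as a sequence in the one-point compactification of $\{(\xi,G):\xi\in Z^*,\ \|\xi\|\le G\}$, with the weak$^*$ topology in $\xi$. Take a limit of its empirical measures along suitable intervals, pass to the two-sided extension, and choose an ergodic component. We get a stationary ergodic sequence $(\xi_t,G_t)$ such that, with positive probability, $G_0<\infty$ and $|\xi_0(x^*)|\ge1$. Whenever $G_t<\infty$, we have $\xi_{t+1}=\xi_t\circ T^*$ and $G_{t+1}\le\|T\|G_t$. By recurrence, all the $G_t$ are finite.

Put $f_t=\xi_t(x^*)$. Telescoping gives $\hat f(z)=\xi_0(y(z))$ on both sides of $\T$, so $\spc(f)\subset\Lambda_e$.

Let $\lambda$ be isolated in $\Lambda_e$. By (ii), $f=(\Sigma-\lambda)g$ with $g\in\mathcal E$ stationary and ergodic, and $\spc(g)\subset\Lambda_e$. Let $\lambda^th_t$ be the piece of $g$ at $\lambda$. Lemma \ref{slow}, applied to $1+|h|^2$ with $\sigma\to0$, shows that $|h|$ is constant. So the entire extension of $h$, which has type zero, either vanishes identically or has no zeros. Hence $h$ is constant, and the piece of $f$ at $\lambda$ is $0$.

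Therefore $\spc(f)\subset\Omega$. By (iii), Theorem \ref{unique} applies after multiplying $G$ by a constant. It gives $f=0$, a contradiction.
\end{proof}

\subsection{Independent approximate eigenvectors}
The next lemma uses the difference trick of Brunel and Sucheston \cite{BS}.

\begin{lemma}\label{tags}
Let $\lambda_1,\dots,\lambda_p\in\Lambda_e$, with repetitions allowed, and $\tau>0$. Let $G$ be a finite dimensional subspace and $X'$ a closed subspace of finite codimension. There are $e_l\in X'$ with $1/2\le\|e_l\|\le4$ and $\|(T-\lambda_l)e_l\|<\tau$ such that
\[
\Big\|\sum_{l\in A}c_le_l\Big\|\le5\Big\|x+\sum_{l=1}^pc_le_l\Big\|
\]
for all sets $A$, all scalars $c_l$ and all $x\in G$. If $\lambda_{l+1}=\lambda_l$ for $l\in A$, the same bound holds for $\|\sum_{l\in A}c_le_{l+1}\|$. In the real case one may allow $x\in G+\lin(\bar e_l)$.
\end{lemma}

\begin{proof}
For each $\lambda$ choose unit vectors $u^\lambda_k\in X'$ with $(T-\lambda)u^\lambda_k\to0$, where $u^\lambda_k$ is annihilated by the first $k$ members of a fixed $1$-norming sequence of functionals. Put $e_l=d_l+id'_l$, where $d_l$ and $d'_l$ are differences of two terms of $(u^{\lambda_l}_k)$. Let the $4p$ indices tend to infinity successively along an ultrafilter, the last one first, and consider the limits of the norms.

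These limits depend only on the order in which the vectors occur. Deleting a term $cd_l+c'\bar d_l$, or $cd'_l+c'\bar d'_l$, does not increase them. Indeed, insert $N+1$ indices at its position, average over the $N$ consecutive differences, and let $N\to\infty$. Moreover $\|e_l\|\ge\|d_l\|\ge1$ in the limit.

Let $z=x+\sum(c_le_l+c'_l\bar e_l)$, omitting conjugates in the complex case. In the limit, $\|x\|\le\|z\|$ and $\|\sum_A(c_ld_l\pm c'_l\bar d_l)\|\le2\|z\|$. Hence $\|\sum_Ac_le_l\|\le4\|z\|$, and the shifted sum has the same limit norm. The limit is therefore a norm on a finite dimensional space of coefficients. The limits are uniform on its unit sphere, so suitable indices give the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{closing}}
We treat the complex case first. Let $(x_k)$ be dense in $X$. If $\Lambda_e$ is finite, apply Proposition \ref{design} successively to the $x_k$, with $\eps=1/k$ and $\Phi$ containing $\Lambda_e$ and the eigenvalues already used. This proves the theorem with $K=0$. So let $\Lambda_e$ be infinite. Let $\Gamma$ be the set of roots of unity if $\Lambda=\T$, and $\Gamma=\Lambda$ otherwise.

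At each stage we create finitely many vectors, called \emph{generators}, and slightly modify the old ones. A generator $g$ created at stage $l$ receives distinct points $\nu_l,\nu_{l+1},\dots$ of $\Lambda_e$, one at each stage. Put $p_k(z)=\prod_{i=l}^k(z-\nu_i)$ and $p_{l-1}=1$. Let $\B_k$ be the list of the vectors $p_{k-1}(T)g$, for $g$ created at a stage $l\le k$. However the generators are modified,
\begin{equation}\label{hess}
T\B_k\subset\lin(\B_k\cup\B_{k+1}).
\end{equation}

Each stage has a plan and an execution, and \emph{plan $k+1$ is made before execution $k$}. Thus the order is plan 1, plan 2, execution 1, plan 3, execution 2, and so on. Let $d_k(g)$ be the value of $p_k(T)g$ just before execution $k$. It is known when plan $k+1$ is made.

\textbf{Plan $k$.} Give each old generator an unused point $\nu_k\in\Lambda_e$. Choose a small $\delta_k>0$, and then a much smaller $\eps_k>0$. Apply Proposition \ref{design} with $\eps_k$ successively to $x_k$ and to each $d_{k-1}(g)$, always with $\Phi$ the set of all points used so far. Every index $b$ of every application gives a new generator, with initial value $w_b$ and point $\nu_k=\lambda_b$. Let $\V_k$ be the list of the eigenvectors that occur, one for each eigenvalue.

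Attach to each $b\in\B_k$ a number $\gamma_b\in\Gamma$, as close as we wish to its point $\nu_k$. Each such point either is used for the first time or lies in $\Omega$. So we can arrange that the $\gamma_b$ and the eigenvalues in the lists $\V_k$, over all stages, are distinct.

\textbf{Execution $k$.} Apply Lemma \ref{tags} with a small $\tau_k$, taking one vector $e_{g,\mu}$ for each generator $g$ and each root $\mu$ of its polynomial $p_k$. List successors consecutively. Let $G$ be spanned by the current vectors $T^ig$ with $i\le k$, the lists $\V_1,\dots,\V_{k+1}$, and the vectors $w_b$ of plan $k+1$. Let $X'$ be annihilated by $\varphi\circ T^i$, $i\le k$, for all the functionals $\varphi$ of earlier executions.

Add $e_{g,\nu_k}$ to each new generator, and $\delta_k\sum_\mu e_{g,\mu}$ to each old one. Now $p_k(T)g=d_k(g)+O(\tau_k)$. Here and below, the constants in $O(\tau_k)$ are known before $\tau_k$ is chosen.

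Regard each $e_{g,\mu}$ with $g$ old as a group by itself. By the Kadets--Snobar theorem, an operator into a $d$-dimensional space extends from any subspace with its norm multiplied by at most $\sqrt d$. So the coordinate projection of $G+\lin(e_{g,\mu})$ onto the span of a group $A$ extends to $X$ with norm at most $5\sqrt{|A|}$. Its coordinates $e_b^*$ vanish on $G$, are biorthogonal to all the $e_{g,\mu}$, and satisfy
\begin{equation}\label{KS}
\|e_b^*\|\le C\sqrt{|A|},\qquad\Big\|\sum_{b\in A}e_{b^+}\otimes e_b^*\Big\|\le C\sqrt{|A|}.
\end{equation}

For old $g$ and $i\le k$ we have $e_{g,\mu}^*(T^ig)=\delta_k\mu^i+O(\tau_k)$. Invert these Vandermonde matrices, and then make a correction of size $O(\tau_k)$. This gives functionals that vanish on $G$ and are exactly biorthogonal to $\B_1\cup\dots\cup\B_k$. We keep those dual to $\B_k$, and call them $\varphi_b$. For a new generator, $\varphi_b=e_b^*+O(\tau_k)$. For an old one, $\|\varphi_b\|\le C_k/\delta_k$, where $C_k$ is known before $\eps_k$ is chosen.

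By the choice of $X'$, later modifications preserve this biorthogonality. Together with the choice of $G$, it also gives, for $b\in\B_k$,
\begin{equation}\label{ahead}
\varphi_b=0\ \text{ on }\V_1,\dots,\V_{k+1},\qquad\varphi_b=O(\tau_k)\ \text{ on }\B_{k+1}.
\end{equation}

\textbf{The cost of stage $k$.} Define $A_k$ on the formal span of $\V_k\cup\B_k$ as follows. Put $A_kv=Tv$ on $\V_k$, and $A_kb=\gamma_bb+\beta_Ab^+$ for a new generator $b$. If $b=p_{k-1}(T)g$ with $g$ old, take $v$ and the coefficients $c_{b'}$ used to approximate $d_{k-1}(g)$, and require
\[
A_ku_b=\gamma_bu_b,\qquad u_b=b-v-\sum c_{b'}b'.
\]
The eigenvalues of $A_k$ are the distinct numbers chosen in plan $k$. Put $L_k=\sum_{b\in\B_k}(A_kb-Tb)\otimes\varphi_b$.

In the next estimates we ignore errors that tend to $0$ with $\tau_{k-1}$, $\tau_k$ and $|\gamma_b-\nu_k|$, since these are all chosen after the vectors of plan $k$. For new $b$ we have $A_kb-Tb=\beta_Ae_{b^+}-\rho_b$. By \eqref{KS}, each application of Proposition \ref{design} contributes at most $C\eps_k$ to $\|L_k\|$ through its new generators. For old $b$, the vector $u_b$ is within $5\eps_k$ of $\delta_kp_{k-1}(\nu_k)e_{g,\nu_k}$. Hence
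\[
A_kb-Tb=(\gamma_b-T)u_b+\sum c_{b'}(A_kb'-Tb')
\]
has norm at most $C(1+\|T\|)\eps_k$.

So we can ensure that $\|L_k\|<\eta2^{-k-3}$ and that $x_k$ is within $1/k$ of
\[
F_k=\lin\bigcup_{l\le k}(\B_l\cup\V_l).
\]
The later $\delta$'s can be taken so small that the generators converge and these two bounds at most double. This is compatible with the order of the choices, because plan $k$ already bounds the norms of the $\varphi_b$, $b\in\B_k$. From now on all vectors have their limiting values. Then $\bigcup F_k$ is dense.

\textbf{The perturbation.} Put $K_0=0$ and
\[
K_k=L_k-\sum_{b\in\B_k}(K_{k-1}b)\otimes\varphi_b.
\]
By \eqref{ahead}, the last sum has norm at most $\frac12\|K_{k-1}\|$ if $\tau_{k-1}$ was small enough. So $K=\sum K_k$ is compact and $\|K\|<\eta$.

By \eqref{hess}, the range of $K_l$ lies in $F_{l+1}$. For $b\in\B_k$ we have $(T+K_{k-1}+K_k)b=A_kb$, while $K_lb=0$ for $l>k$ and $K_lb\in F_{k-1}$ for $l\le k-2$. Thus $(T+K)b\in A_kb+F_{k-1}$. By \eqref{ahead}, the same holds on $\V_k$. Therefore each $F_k$ is invariant under $T+K$, and the operator induced on $F_k/F_{k-1}$ is a quotient of $A_k$. So $T+K$ has simple eigenvalues on each $F_k$, all lying in $\Gamma$. This proves the complex case.

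\textbf{Real scalars.} Keep $\Phi$, $G$ and $X'$ invariant under conjugation, with $\pm1\in\Phi$. Apply Proposition \ref{design} separately to the real and imaginary parts of each target, and take the real part of each approximation. After conjugating some terms and merging them, the one-index groups and the eigenvectors use only one point of each conjugate pair.

Choose the $\gamma_b$ non-real and distinct from each other's conjugates, and adjoin to all the lists their conjugates. By the last assertion of Lemma \ref{tags}, the $e_b^*$ can be taken to vanish on all the $\bar e_{g,\mu}$. So they and their conjugates are biorthogonal to the doubled family. The estimates only change by constant factors, and $A_k$, $L_k$ and $K_k$ commute with conjugation. \qed

\section{Jordan chains and frequent hypercyclicity}\label{s5}

\begin{proof}[Proof of Proposition \ref{chains}]
Let $\lambda_i$ be the eigenvalues, let $X_N$ be the span of the first $N$ eigenvectors, and put $X_0=\bigcup X_N$. We modify $S$ by successive rank one operators $r\otimes\varphi$, and keep the name $S$. At each moment there is a protected invariant subspace $F$, spanned by some $X_N$ and finitely many other vectors. We always take $r\in X_N$ and $\varphi|_F=0$. Such a perturbation leaves every $X_l$ invariant, with the same eigenvalues.

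Suppose that $S-\lambda$ is not upper semi-Fredholm, $0\ne r\in X_N$ and $w>0$. Choose a unit vector $e\in X_0$ with $\dist(e,F)\ge1/4$ and $(S-\lambda)e$ very small. Choose $\varphi$ with $\varphi|_F=0$, $\varphi(e)=1$ and $\|\varphi\|\le4$. Add $w\|r\|^{-1}r\otimes\varphi$ to $S$, and put $u=\|r\|e/w$. At cost $4w$, we have obtained a vector $u$ of norm $\|r\|/w$ with $(S-\lambda)u$ as close to $r$ as we wish. We then increase $N$ so that $u\in X_N$.

Fix $\eta>0$. At stage $n$, make $N\ge n$ and let $v_{n,0}\in X_n$ be a current eigenvector for $\lambda_n$. It is never disturbed afterwards.

If $S-\lambda_n$ is Fredholm of positive index, so is the operator it induces on $X/F$. Hence $(S-\lambda_n)e\in F$ for some $e\notin F$. As $\lambda_n$ is a simple eigenvalue on $F$, we may assume that $(S-\lambda_n)e=cv_{n,0}$. By a perturbation $v_{n,0}\otimes\varphi$ of norm at most $\eta2^{-n}$, we make $c\ne0$. Then we add $e$ to $F$.

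Next, for each $i\le n$ such that $S-\lambda_i$ is not upper semi-Fredholm, and for $k=1,\dots,n$ in turn, apply the operation above to
\[
r=v_{i,k-1}-(S-\lambda_i)v_{i,k},
\]
unless $r=0$, and add $u$ to $v_{i,k}$. Initially $v_{i,k}=0$ for $k\ge1$. Use $w=\eta2^{-i}k^{-2}$ the first time that $(i,k)$ is treated, and $w=\eta2^{-n}n^{-2}$ afterwards. Make the errors of each stage so small that, at stage $n$, the corrections of previously treated vectors have norm at most $2^{-n}$.

The total cost is at most $C\eta$. In the limit the $v_{i,k}$ are exact chains. The suprema $M_k$ of the norms of $v_{i,k}$ during the construction satisfy $M_k\le2^ik^2M_{k-1}/\eta+1$. So these eigenvectors $v_{i,0}$ are good. For a Fredholm point $\lambda_n$, the range of $S-\lambda_n$ is closed and contains every $v_{i,0}$. Since these vectors span $X_0$, the operator is surjective, and $v_{n,0}$ is good by the open mapping theorem.

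In the real case we add each perturbation together with its conjugate, and we also require $\varphi(\bar e)=0$. At a Fredholm point, $e$ and $\bar e$ are independent modulo $F$ because $\lambda_n\ne\bar\lambda_n$. At the other points, choose $e$ close to a conjugation invariant subspace of finite codimension on which $\dist(\cdot,F)\ge\|\cdot\|/3$. Applying $S-\bar\lambda_i$ shows that $\dist(e,F+\C\bar e)\ge c_i$, where $c_i>0$ depends only on $\lambda_i$ and a bound for $\|S\|$. It then suffices to multiply the weights $w$ for the index $i$ by $c_i$.
\end{proof}

For the last step we switch periodic orbits on and off by means of entire functions of small order. Put $R=2^{10}$ and $I_i=[R^i,R^i+R^{i-4}]\cap\Z$ for $i\ge5$, and write $\nabla a(t)=a(t+1)-a(t)$.

\begin{lemma}\label{switch}
There is $C$ such that, for every $j_0\ge5$ and every set $A$ of integers $j\ge j_0$, there is an entire function $a$ with
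\[
|\nabla^ka(0)|\le2^{-j_0}C^{k+1}k^{-9k},\qquad
|\nabla^k(a-\mathbf 1_A(i))(t)|\le2^{-j_0-i}C^{k+1}k^{-9k}
\]
for all $k\ge0$, $i\ge5$ and $t\in I_i$.
\end{lemma}

\begin{proof}
Let $P(z)=\prod_{j\ge1}(1-z/R^j)^{2^j}$, so that $|P(z)|\le C\exp(C|z|^{1/10})$. On the disc $D_i=\{|z-R^i|\le R^{i-3}\}$,
\[
|P|\le R^{-3\cdot2^i}\prod_{l<i}(2R^{i-l})^{2^l}\le(2/R)^{2^i}\le2^{-i}.
\]
On the circle $|z-R^j|=R^j/2$, $j\ge2$, the factor with index $j-1$ has modulus at least $2^{4\cdot2^j}$. The earlier factors have modulus at least $1$, and the product of the later ones has modulus at least $2^{-2\cdot2^j}$. So $|P|\ge2^j$ there.

Let $h_j$ be the principal part of $1/P$ at $R^j$. By Cauchy's formula on this circle, $|h_j-1/P|\le2^{1-j}$ on $D_j$, and $|h_j|\le2^{1-j}$ on the other discs and on all the circles $|z|=3R^i$. Hence $a=\sum_{j\in A}Ph_j$ is entire, and
\[
|a-\mathbf 1_A(i)|\le4\cdot2^{-j_0-i}\ \text{ on }D_i,\qquad
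|a(z)|\le C2^{-j_0}\exp(C|z|^{1/10}).
\]
Now use $|\nabla^ka(t)|\le\max_{[t,t+k]}|a^{(k)}|$ and Cauchy's estimates. Take the radius $R^{i-3}/2$ if $t\in I_i$ and $k<2^i$. Take the radius $k^{10}$ if $t=0$, or if $t\in I_i$ and $k\ge2^i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
Call the operator $S$. Taking real parts reduces the real case to the complex one. By a theorem of Grivaux and Shkarin \cite[Section 2.1]{BM}, $S$ is mixing if the spaces $\ker(S-\lambda)^n\cap\operatorname{ran}(S-\lambda)^n$, for $\lambda\in\T$ and $n\ge1$, have dense span. This applies here. Since good eigenvectors are periodic, $S$ is also chaotic.

Let $v_0$ be good, with chain $(v_k)$, and let $a$ be as in Lemma \ref{switch}. The series $u=\sum_k\lambda^k\nabla^ka(0)v_k$ converges absolutely, and
\[
S^tu=\lambda^t\sum_k\lambda^k\nabla^ka(t)\,v_k.
\]
By linearity we get the following. For $x$ in the span of the good eigenvectors and $\eps>0$, there is $j_0$ such that every $A\subset[j_0,\infty)$ admits a vector $u$ with
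\[
\|u\|\le\eps,\qquad\|S^tu-\mathbf 1_A(i)S^tx\|\le\eps2^{-i}\qquad(i\ge5,\ t\in I_i).
\]
Apply this to a dense sequence $(x_p)$ in that span, with $\eps=2^{-p}$ and $A_p$ a tail of $2^{p-1}+2^p\mathbb N$. The sets $A_p$ are disjoint. So $y=\sum u_p$ satisfies $\|S^ty-S^tx_p\|\le2^{-i}$ for $i\in A_p$ and $t\in I_i$. Since $A_p$ has bounded gaps, the multiples of the period of $x_p$ in $\bigcup_{i\in A_p}I_i$ have positive lower density. Hence $y$ is frequently hypercyclic.
\end{proof}

\section{Final comments}

Theorem \ref{A} shows that the two classes of spaces considered in \cite{RFGP} coincide, but it does not describe this class intrinsically. That part of their problem is not settled here.

The functional calculus in the proof of Theorem \ref{B} serves only to move the eigenvalues to roots of unity. If $\T\subset\sigma(T)$, the approximating operators are compact perturbations of $T$.

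The operators of \cite{RFGP} are ergodic for a Gaussian measure of full support. Our construction uses only countably many eigenvalues and gives no such measure. This suggests the following problem.

\begin{question}
Does every Banach space with a chaotic operator support an operator with an ergodic probability measure of full support?
\end{question}

We used the norm in an essential way, both in the inequality $G_{t+1}\le cG_t$ and in Lemma \ref{tags}.

\begin{question}
Does Theorem \ref{A} hold for Fr\'echet spaces?
\end{question}

\end{document}
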